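\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\eps}{\varepsilon}

\title{Variadic Separation in Integer Linear Arithmetic\\ and for Automatic Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A variadic decomposition expresses a formula as a Boolean combination of formulas that each mention one block of variables. When there is none, one can still ask for a separator: a Boolean combination of this kind that follows from one given formula and contradicts another. In integer linear arithmetic, separability was understood for blocks consisting of a single variable. For automatic relations, its decidability was left open by Barcel\'o, Figueira and Morvan. We settle decidability in both settings. For Presburger formulas, separability is decidable for every family of blocks, even overlapping ones. For existential formulas and two blocks it is coNP-complete. With three blocks it is as hard as the universal theory of the reals, although both the input and the separator are linear. For automatic relations, and hence for B\"uchi arithmetic, separability is undecidable. Indeed, automatic graphs with a regular 2-colouring are recursively inseparable from those with no finite colouring at all. We give applications to definable colourings and to ordered abelian groups with automorphisms.
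\end{abstract}

\section{Introduction}

Let $\phi(\bar x)$ and $\psi(\bar x)$ be formulas of some theory, and let $\Pi=\{Y_1,\dots,Y_m\}$ be a family of sets of their variables, called \emph{blocks}. A \emph{$\Pi$-formula} is a Boolean combination of formulas each of which has its free variables in one block. We call $\phi$ and $\psi$ \emph{$\Pi$-separable} if some $\Pi$-formula follows from $\phi$ and contradicts $\psi$. For example, neither $y=x$ nor $y=x+1$ can be expressed by monadic predicates over the integers, but ``$x$ and $y$ have the same parity'' separates them. The formulas $y=x$ and $y=2x\wedge x>0$ also contradict each other, yet no Boolean combination of monadic Presburger predicates separates them.

The special case $\psi=\neg\phi$ is \emph{decomposability}, studied by Libkin~\cite{Libkin} and brought to SMT by Veanes \emph{et al.}~\cite{Veanes}. Hague, Lin, R\"ummer and Wu~\cite{HLRW} proved that monadic and variadic decomposability are coNP-complete for quantifier-free integer linear arithmetic. They applied this to length constraints in string solving and to quantifier elimination. The complexity is now also known for real and mixed linear arithmetic~\cite{BGLZ}, for existential Presburger formulas~\cite{HKMMZ}, and for automatic relations~\cite{BHLLN}.

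Decomposability is a strong requirement. To refute a conjunction $\phi\wedge\psi$, it is enough to replace $\phi$ by a decomposable consequence that still contradicts $\psi$. Such a consequence is an interpolant in which the blocks interact only through finitely many bits. Much less is known about its existence. The methods for decomposability test whether a definable equivalence relation has finite index, and a pair of formulas provides no such relation. For Presburger formulas and blocks of size one, Choffrut and Grigorieff~\cite{CG} proved that separability is decidable, and Collins, K\"ocher and Zetzsche~\cite{CKZ} proved coNP-completeness for existential formulas. We know of no earlier result for larger blocks. For automatic relations, Barcel\'o, Figueira and Morvan~\cite{BFM} proved undecidability when the number of products in the separator is fixed. They left open the unrestricted problem, which they showed to be equivalent to colouring an automatic graph with finitely many regular languages.

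\paragraph{Contributions.}
We first treat two blocks of any size.

\begin{theorem}[Two Blocks]\label{thm:two}
Given existential Presburger formulas $\phi,\psi$ and $\Pi=\{Y_1,Y_2\}$, it is coNP-complete to decide whether $\phi$ and $\psi$ are $\Pi$-separable.
\end{theorem}

A formula is decomposable along a partition iff it is decomposable along each block and its complement~\cite{HLRW}. So Theorem~\ref{thm:two} contains the coNP bounds of~\cite{HLRW}. Separability admits no such reduction to two blocks unless $\forall\R=\mathrm{coNP}$. Here $\forall\R$ is the class of problems reducible in polynomial time to the universal theory of the reals, and $\exists\R$ is its complement class~\cite{SCM}.

\begin{theorem}[Any Number of Blocks]\label{thm:many}
Given Presburger formulas $\phi,\psi$ and any family $\Pi$ of blocks, it is decidable whether $\phi$ and $\psi$ are $\Pi$-separable. The problem is $\forall\R$-hard even if $\Pi$ is a partition into three blocks and $\phi,\psi$ are conjunctions of linear inequalities.
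\end{theorem}

Our decision procedure comes with no complexity bound. For linear \emph{real} arithmetic with real coefficients allowed in the separator, we do obtain a matching upper bound (Theorem~\ref{thm:real}).

Finally, we answer the question of~\cite{BFM}.

\begin{theorem}[Automatic Relations]\label{thm:aut}
No decidable set of automata contains every automatic graph that has a regular 2-colouring and excludes every automatic graph of infinite chromatic number. Consequently, it is undecidable whether two automatic relations are separable by a recognizable relation.
\end{theorem}

The arithmetic results rest on one reduction. Inseparability amounts to the existence of an ordering of a rational vector space under which some given partial linear maps preserve signs. Two blocks give one such map, and the problem is then governed by positive real eigenvalues. Three blocks give two maps, which suffice to multiply real numbers.

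\paragraph{Organization.}
Section~\ref{sec:prelim} contains the preliminaries and the reduction. Sections~\ref{sec:two}, \ref{sec:many} and~\ref{sec:aut} prove the three theorems, and Section~\ref{sec:app} gives applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{Presburger Syntax and Models}

Variables range over $\Z$. To work over $\N$, add the constraints $x\ge0$ to both formulas. Atoms have the form $\ell(\bar x)\ge c$ or $\ell(\bar x)\equiv_k c$, where $\ell$ is an integer linear form and all numbers are written in binary. An \emph{existential} formula is a Boolean combination of atoms preceded by existential quantifiers.

We use the following standard facts~\cite{Marker}.
\begin{itemize}
\item Every formula is effectively equivalent to a quantifier-free one.
\item Every model $G$ of Presburger arithmetic contains $\Z$ as a convex subgroup. We have $G/kG\cong\Z/k\Z$ for $k\ge1$, and $G/\Z$ is an ordered $\Q$-vector space.
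\item If $H$ is an ordered $\Q$-vector space, then $H\times\Z$ with the lexicographic order is a model. We identify $H$ with $H\times\{0\}$.
\item If two tuples of a structure have the same \emph{type}, i.e., satisfy the same formulas, then an automorphism of some elementary extension maps one to the other.
\item The theory of nontrivial ordered $\Q$-vector spaces has quantifier elimination. Hence finitely many order isomorphisms between finite-dimensional subspaces of $H$ extend to order automorphisms of some larger ordered $\Q$-vector space.
\end{itemize}
Two tuples over $H$ have the same type in $H\times\Z$ iff every rational linear form has the same sign on both.

In an ordered abelian group, $y\ll z$ means that $k|y|<|z|$ for all $k\in\N$. For $e>0$, consider the elements $y$ with $|y|\le ke$ for some $k\in\N$. On these we define the \emph{standard part}
\[
\st_e(y)=\sup\{p/q \mid p\in\Z,\ q\ge1,\ pe\le qy\}\in\R .
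\]
This map is additive and monotone, and its value depends only on the type of $(e,y)$.

\subsection{Variadic Separability}

The next criterion is the usual compactness argument for separation.

\begin{lemma}\label{lem:types}
The formulas $\phi$ and $\psi$ are not $\Pi$-separable iff some model contains tuples $\bar a\models\phi$ and $\bar b\models\psi$ whose restrictions to each block have the same type. If $\Pi=\{Y_1,Y_2\}$, the restrictions to $Y_2$ can be taken to be equal.
\end{lemma}

\begin{proof}
Such tuples satisfy the same $\Pi$-formulas, so they exclude a separator. Conversely, suppose there is no separator. Let $\Delta$ be a finite set of formulas, each over one block. Take the disjunction of all truth assignments to $\Delta$ that occur among the solutions of $\phi$. It follows from $\phi$ and is not a separator, so one of these assignments also occurs among the solutions of $\psi$. Compactness gives $\bar a$ and $\bar b$. For the last claim, apply to $\bar b$ an automorphism that maps $\bar b|_{Y_2}$ to $\bar a|_{Y_2}$.
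\end{proof}

Colouring is a special case of separation, as observed in~\cite{BFM}.

\begin{lemma}\label{lem:colour}
Let $E\subseteq D\times D$, and let $\mathcal B$ be a Boolean algebra of subsets of $D$. A finite union of products of sets in $\mathcal B$ separates $E$ from the identity relation iff the graph $(D,E)$ has a proper finite colouring with classes in $\mathcal B$.
\end{lemma}

\begin{proof}
Given a colouring, the set of differently coloured pairs is a separator. Given a separator, colour each vertex by its membership in the finitely many sets involved. If $a$ and $b$ have the same colour, then $(a,b)$ lies outside the separator because $(a,a)$ does.
\end{proof}

\subsection{Order Systems}

\begin{definition}[Order System]
An \emph{order system} consists of a finite-dimensional $\Q$-vector space $V$, a finite set $P\subseteq V$, and finitely many \emph{links}. A link is a pair of linear maps $\alpha,\beta\colon U\to V$ on a finite-dimensional space $U$. A \emph{solution} is a linear map $h$ from $V$ to an ordered $\Q$-vector space such that
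\[
h(p)>0\quad\text{for all }p\in P,
\qquad
\sgn h(\alpha u)=\sgn h(\beta u)\quad\text{for all links and all }u\in U .
\]
\end{definition}

\begin{proposition}\label{prop:reduce}
Given existential $\phi,\psi$ and a family $\Pi$, a nondeterministic polynomial-time procedure outputs order systems such that $\phi$ and $\psi$ are inseparable iff some output has a solution. If $\Pi$ has two blocks, every output has one link.
\end{proposition}

\begin{proof}
Consider $\phi(\bar x)\wedge\psi(\bar x')$, where $\bar x'$ is a copy of $\bar x$. If there are two blocks, also conjoin $x=x'$ for all $x\in Y_2$. Remove congruences and their negations using new quantified variables. The matrix is then a positive Boolean combination of inequalities $\ell_i(\bar v)\ge c_i$, where $\bar v$ lists all free and quantified variables. The procedure guesses
\begin{enumerate}
\item a set $I$ of inequalities whose truth implies the matrix;
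\item a subset $J\subseteq I$; and
\item an integer vector $\bar r$ with $\ell_i(\bar r)\ge c_i$ for all $i\in I\setminus J$, and with $r_x=r_{x'}$ for every variable $x$ that lies in a block.
\end{enumerate}
If such a vector exists, there is one of polynomial size~\cite{Schrijver}.

The output is as follows. The space $V$ consists of the rational linear forms in $\bar v$ modulo the $\ell_i$ with $i\in I\setminus J$. We put $P=\{\ell_i\mid i\in J\}$. Each block $Y$ gives a link, in which $U$ is the space of rational linear forms in $Y$, $\alpha u=u(\bar x)$ and $\beta u=u(\bar x')$. If there are two blocks, the link of $Y_2$ is omitted.

Suppose an output has a solution $h\colon V\to H$. Give each variable $v$ the value $(h(v),r_v)\in H\times\Z$. The inequalities in $J$ hold because of the first component. In the other inequalities of $I$ the first component is zero, so they hold by the choice of $\bar r$. We obtain $\bar a\models\phi$ and $\bar b\models\psi$. Let $u$ be an integer form over a linked block. Then $u(\bar a)$ and $u(\bar b)$ have first components of the same sign and equal second components. So they satisfy the same inequalities and congruences, and $\bar a,\bar b$ have the same type on that block. On an omitted block they are equal. Lemma~\ref{lem:types} gives inseparability.

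Conversely, take $\bar a,\bar b$ in a model $G$ as in Lemma~\ref{lem:types}, and extend them to values $\bar g$ of $\bar v$ that satisfy the matrix. Let $I$ be the set of true inequalities, and let $J=\{i\in I\mid \ell_i(\bar g)\notin\Z\}$. Let $h$ evaluate forms at the image of $\bar g$ in $G/\Z$. It is well defined on $V$ and positive on $P$. For an integer form $u$ over a block, $h(\alpha u)>0$ iff $u(\bar a)$ exceeds every integer. This depends only on the type, so $h$ is a solution.

It remains to find $\bar r$. Consider the integer linear system
\[
\ell_i(\bar r)=\ell_i(\bar g)\quad(i\in I\setminus J),\qquad r_x=r_{x'}\quad(x\text{ in a block}).
\]
The residue of $\bar g$ solves it modulo every $k$, since types determine residues. By the Smith normal form, it has an integer solution.
\end{proof}

\subsection{Examples}

Let $\phi$ say that $x_1,x_2\ge1$ and $(y_1,y_2)=(x_2,x_1+x_2)$, and let $\psi$ say that $\bar y=\bar x$. Take the blocks $\bar x$ and $\bar y$. The two formulas are contradictory. However, let $H=\R\eps$ and let $r$ be the golden ratio. The pairs $(\eps,r\eps)$ and $(r\eps,r^2\eps)$ have the same type. So $\bar a=(\eps,r\eps,r\eps,r^2\eps)$ and $\bar b=(\eps,r\eps,\eps,r\eps)$ witness inseparability.

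With three blocks, the answer can depend on whether an algebraic number is rational. Fix an integer $N\ge1$, take the blocks $\{u_1,v_1\}$, $\{u_2,v_2\}$ and $\{e,x,y\}$, and let
\begin{align*}
\phi&:\quad x<y\ \wedge\ (u_1,v_1)=(e,x)\ \wedge\ (u_2,v_2)=(e,y),\\
\psi&:\quad x<y\ \wedge\ (u_1,v_1)=(x,Ne)\ \wedge\ (u_2,v_2)=(y,Ne).
\end{align*}
If $N=k^2$ with $k\in\N$, then
\[
\sgn(v_1-ku_1)=\sgn(x-ke)\ \wedge\ \sgn(v_2-ku_2)=\sgn(y-ke)
\]
is a separator. It follows from $\phi$, and together with $\psi$ it forces $x=ke=y$. If $N$ is not a square, choose $0<\delta\ll\eps$ and put $e=\eps$, $x=\sqrt N\eps$ and $y=x+\delta$. No rational form in $(e,y)$ or in $(y,Ne)$ has a sign that depends on $\delta$. So these values witness inseparability.

\section{Separability with Two Blocks}\label{sec:two}

\subsection{Lower Bound}

A formula $\phi$ is separable from $\mathit{true}$ iff it is unsatisfiable. Separability is therefore coNP-hard.

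\subsection{Upper Bound}

By Proposition~\ref{prop:reduce}, it suffices to show that solvability of order systems with one link is in NP. Fix such a system $(V,P,\alpha,\beta)$. Let $\Lambda=\Q[t,t^{-1}]$, and form the $\Lambda$-module
\[
M=(\Lambda\otimes V)\big/\langle\,\beta u-t\,\alpha u\mid u\in U\,\rangle .
\]
For $Q\subseteq P$, let $M_Q$ be the submodule generated by the image of $Q$, and let
\[
N_Q=\Big\{f\in\Lambda^Q\ \Big|\ \sum_{p\in Q}f_p\,p=0\text{ in }M\Big\}.
\]

\begin{definition}[Positive Character]
A \emph{positive character} of $Q$ with \emph{base} $r>0$ is a $\Q$-linear map $\chi\colon M_Q\to\R$ such that $\chi(tm)=r\chi(m)$ for all $m$, and such that the numbers $\chi(p)$, $p\in Q$, are nonnegative and not all zero.
\end{definition}

Equivalently, it is a nonzero vector $c\in\R_{\ge0}^Q$ with $\sum_p f_p(r)c_p=0$ for all $f\in N_Q$.

\begin{proposition}\label{prop:char}
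The following are equivalent.
\begin{enumerate}
\item[(a)] The system has a solution.
\item[(b)] Every nonempty $Q\subseteq P$ has a positive character.
\item[(c)] There are sets $P=Q_1\supsetneq\dots\supsetneq Q_{s+1}=\emptyset$ and positive characters $\chi_l$ of $Q_l$ such that $Q_{l+1}=\{p\in Q_l\mid\chi_l(p)=0\}$.
\end{enumerate}
\end{proposition}

This is an order-theoretic relative of the theorem of Einsiedler, Mouat and Tuncel~\cite{EMT} on positive elements in polynomial modules, which Dong~\cite{Dong} used to solve linear equations over $\N[t]$. We give a direct proof. Clearly (b) implies (c). The next two subsections prove the other implications.

\subsection{Soundness}

We show that (c) implies (a). For $r>0$, let $E_r$ be the space of sequences $n\mapsto q(n)r^n$ with $q$ a real polynomial. Order it by the sign of the leading coefficient of $q$, and let $t$ act as the shift $n\mapsto n+1$. The shift preserves signs.

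On the polynomial $q$, an element $f\in\Lambda$ acts as $f(r+r\partial)$, where $\partial$ is the forward difference operator. This operator is surjective and locally nilpotent on polynomials. If $f\ne0$, then $f(r+r\partial)$ is a power of $\partial$ times an invertible operator, and so it is surjective. Thus $E_r$ is a divisible module over the principal ideal domain $\Lambda$. It is therefore injective: every homomorphism into $E_r$ extends from a submodule to the whole module.

Let $r_l$ be the base of $\chi_l$. The map that sends $m$ to the sequence $\chi_l(m)\,r_l^{\,n}$ is a $\Lambda$-homomorphism $M_{Q_l}\to E_{r_l}$. Extend it to $h_l\colon M\to E_{r_l}$, and put
\[
h=(h_1,\dots,h_s)\colon M\to E_{r_1}\times\dots\times E_{r_s},
\]
where the product is ordered lexicographically. If $p\in Q_l\setminus Q_{l+1}$, then $h_1(p)=\dots=h_{l-1}(p)=0$ and $h_l(p)>0$. Moreover, $h(\beta u)=t\,h(\alpha u)$ has the same sign as $h(\alpha u)$. So $h$ induces a solution on $V$.

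\subsection{Completeness}

We show that (a) implies (b). Let $h\colon V\to H$ be a solution. The map $h(\alpha u)\mapsto h(\beta u)$ is a well-defined order isomorphism between two subspaces of $H$. After enlarging $H$, it extends to an order automorphism $\sigma$. Letting $t$ act as $\sigma$ turns $h$ into a $\Lambda$-homomorphism $M\to H$.

Let $Q\subseteq P$ be nonempty, and put $e=\max h(Q)>0$.

\paragraph{Case 1: neither $e\ll\sigma e$ nor $\sigma e\ll e$.}
The domain of $\st_e$ is then invariant under $\sigma$ and $\sigma^{-1}$, so it contains $h(M_Q)$. Put $r=\st_e(\sigma e)>0$. For rationals $q,q'$, the inequalities $qe\le y\le q'e$ imply $q\sigma e\le\sigma y\le q'\sigma e$. Hence $\st_e(\sigma y)=r\,\st_e(y)$, and $\st_e\circ h$ is a positive character with base $r$.

\paragraph{Case 2: $e\ll\sigma e$.}
We claim that no $f\in N_Q$ has a positive leading coefficient in every entry. Call $p\in Q$ \emph{large} if $h(p)\ge\sigma^{-k}e$ for some $k\in\N$. At least one $p$ is large.

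If $p$ is large, then $h(p)\ll\sigma h(p)$. Otherwise $\sigma h(p)\le Ch(p)$ for some $C\in\N$, and we would get
\[
\sigma e\le\sigma^{k+1}h(p)\le C^{k+1}h(p)\le C^{k+1}e .
\]
So the leading term of $f_p(\sigma)h(p)$ dominates the other terms. If the leading coefficient of $f_p$ is positive, it follows that $f_p(\sigma)h(p)>\sigma^{-k'}e$ for some $k'$.

If $p$ is not large, then $0<\sigma^jh(p)<\sigma^{-k}e$ for all $j\in\Z$ and $k\in\N$. Hence $f_p(\sigma)h(p)\ll\sigma^{-k}e$ for all $k$. Together these estimates give $\sum_pf_p(\sigma)h(p)>0$, which proves the claim.

Order the field $\Q(t)$ by the sign at $t\to\infty$. By the claim, and after clearing denominators, the $\Q(t)$-span of $N_Q$ contains no vector with all entries positive. Stiemke's lemma~\cite{Schrijver}, which holds over every ordered field, gives a nonzero vector $c\in\Q(t)^Q$ with $c\ge0$ that is orthogonal to $N_Q$. For a sufficiently large real $r$, the vector $c(r)$ is defined, nonnegative and nonzero. It is a positive character with base $r$.

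\paragraph{Case 3: $\sigma e\ll e$.}
Apply Case~2 with $\sigma^{-1}$ and $t^{-1}$ in place of $\sigma$ and $t$.

\medskip
This completes the proof of Proposition~\ref{prop:char}.

\subsection{Size of the Certificate}

Consider the matrix whose columns are the vectors in $Q$ and the vectors $\beta u-t\,\alpha u$, for $u$ in a basis of $U$. The module $N_Q$ is a projection of its kernel. Its entries have degree at most one. By Kronecker's normal form for pencils~\cite[Ch.~XII]{Gantmacher}, the kernel is generated by polynomial vectors whose degree is less than the number of columns. Gaussian elimination on the coefficients therefore gives generators of $N_Q$ in polynomial time. Let them be the rows of a matrix $F_Q(t)$ over $\Z[t]$.

Up to scaling, the positive characters with base $r$ are the solutions of
\[
F_Q(r)\,c=0,\qquad \textstyle\sum_p c_p=1,\qquad c\ge0 .
\]
If this polytope is nonempty, it has a vertex. By Cramer's rule, the vertex is a positive multiple of $(c_p(r))_{p\in Q}$, where each $c_p(t)$ is zero or, up to sign, a minor of the augmented matrix of the equations. These polynomials have polynomial degree and bit size.

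If (b) holds, we can build the chain in (c) from such vertices. The certificate consists of the sets $Q_l$ and, for each $l$, the polynomials $c_p(t)$. For each $l$ the verifier checks the sentence
\[
\exists r>0.\ \ F_{Q_l}(r)\,c(r)=0\ \wedge\bigwedge_{p\in Q_l\setminus Q_{l+1}}c_p(r)>0\ \wedge\bigwedge_{p\in Q_{l+1}}c_p(r)=0 .
\]
It has one real variable, so it can be decided in polynomial time~\cite{BPR}. This proves Theorem~\ref{thm:two}.

\section{Separability with Any Number of Blocks}\label{sec:many}

\subsection{Lower Bound}\label{sec:lower}

The following problem is $\exists\R$-complete~\cite{AAM}: given equations of the forms $z_i=1$, $z_i+z_j=z_l$ and $z_iz_j=1$, decide whether they have a solution in $[1/2,2]^n$.

\begin{lemma}[$\forall\R$-Hardness]\label{lem:hard}
From such equations one can compute in polynomial time two conjunctions $\phi,\psi$ of linear inequalities and a partition into three blocks, such that $\phi$ and $\psi$ are inseparable iff the equations have a solution.
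\end{lemma}

\begin{proof}
Let the nonlinear equations be $z_{i_k}z_{j_k}=1$ for $k=1,\dots,K$, where we may assume $K\ge1$. The blocks are as follows.
\begin{itemize}
\item $Y_1$ consists of tuples $\bar u^1,\dots,\bar u^K$, each of length $n+1$.
\item $Y_2$ consists of pairs $\bar v^1,\dots,\bar v^K$.
\item $Y_3$ consists of the tuples $\bar w^k=(e^k,z_1^k,\dots,z_n^k)$ for $k=0,\dots,K$.
\end{itemize}
Let $\gamma$ state, for every $k$, that $e^k>0$, that $e^k\le2z_i^k\le4e^k$ for all $i$, and that $z_1^k,\dots,z_n^k$ satisfy the linear equations with $1$ replaced by $e^k$. Put
\begin{align*}
\phi&=\gamma\wedge\bigwedge_{k=1}^K\big(\bar u^k=\bar w^{k-1}\wedge\bar v^k=(e^k,z^k_{i_k})\big),\\
\psi&=\gamma\wedge\bigwedge_{k=1}^K\big(\bar u^k=\bar w^{k}\wedge\bar v^k=(z^k_{j_k},e^k)\big).
\end{align*}

Suppose $\bar a$ and $\bar b$ witness inseparability. Their types agree on $Y_3$, so the real numbers $\zeta_i^k=\st_{e^k}(z_i^k)$ are the same for both. By $\gamma$, these numbers lie in $[1/2,2]$ and satisfy the linear equations. Agreement on $Y_1$ gives $\zeta_i^{k-1}=\zeta_i^k$, so we may drop the superscript. Agreement on $Y_2$ gives $\zeta_{i_k}=1/\zeta_{j_k}$. Thus $\bar\zeta$ is a solution.

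Conversely, let $\bar\zeta$ be a solution. Let $H$ be the ordered real vector space with a positive basis $\eps_0\ll\dots\ll\eps_K$. Put $\bar w^k=(\eps_k,\zeta_1\eps_k,\dots,\zeta_n\eps_k)$ in both $\bar a$ and $\bar b$, and let $\phi$ and $\psi$ determine the other blocks. The $\R$-linear map $\eps_{k-1}\mapsto\eps_k$ preserves the order and sends $\bar a|_{Y_1}$ to $\bar b|_{Y_1}$. The $\R$-linear map $\eps_k\mapsto\zeta_{j_k}\eps_k$ preserves the order and sends $\bar a|_{Y_2}$ to $\bar b|_{Y_2}$. Hence the types agree on all three blocks.
\end{proof}

\subsection{Upper Bound}

Separability is semi-decidable, since we can enumerate all $\Pi$-formulas. By quantifier elimination and Proposition~\ref{prop:reduce}, it remains to semi-decide whether an order system has a solution. A solution may need irrational numbers, and the second example of Section~\ref{sec:prelim} shows that it may depend on their being irrational. We prove that algebraic numbers always suffice.

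We begin with the classical description of orderings by lists of functionals, see, e.g.,~\cite{Robbiano}.

\begin{lemma}\label{lem:lex}
A solvable order system has a solution $f=(f_1,\dots,f_s)\colon V\to\R^s$, where $s\le\dim V$ and $\R^s$ is ordered lexicographically.
\end{lemma}

\begin{proof}
Let $h$ be a solution. If $h=0$, take $s=0$. Otherwise let $e$ be the largest value of $|h|$ on a basis of $V$, and put $f_1=\st_e\circ h$. Then $f_1\neq0$, and $h(v)$ has the sign of $f_1(v)$ whenever $f_1(v)\ne0$. Repeat the construction on $\ker f_1$, and extend the resulting maps linearly to $V$. The list obtained has the same sign as $h$ on every vector.
\end{proof}

Let $g=(g_1,\dots,g_s)$ be a list of $\Q$-linear maps $U\to\R$. Delete each entry that vanishes on the common kernel of the earlier entries. We call the result $(\hat g_1,\dots,\hat g_q)$ the \emph{reduced list}. It has the same lexicographic sign as $g$ on every vector. Put $D_0=U$ and $D_k=D_{k-1}\cap\ker\hat g_k$. These are subspaces of the \emph{rational} vector space $U$.

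\begin{lemma}\label{lem:same}
Two lists $g,g'$ have the same sign on every vector of $U$ iff their reduced lists have the same length and, for each $k$, the map $\hat g'_k$ is a positive multiple of $\hat g_k$ on $D_{k-1}$.
\end{lemma}

\begin{proof}
If the condition holds, then by induction both lists have the same spaces $D_k$, and hence the same signs.

Conversely, suppose that the signs agree and that the two lists have the same space $D_{k-1}$. A reduced list ends at position $k-1$ iff its sign is identically zero on $D_{k-1}$. So either both end or neither does. In the second case, $\hat g_k$ and $\hat g_k'$ are nonzero on $D_{k-1}$ and never take opposite signs there. Since $D_{k-1}$ is dense in $D_{k-1}\otimes\R$, they are positive multiples of each other. In particular, the spaces $D_k$ agree.
\end{proof}

The next lemma replaces real numbers by algebraic ones without creating new rational linear relations.

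\begin{lemma}\label{lem:spec}
Let $X\subseteq\R^N$ be semialgebraic over $\Q$, and let $z\in X$. Then $X$ contains a point $z'$ with algebraic coordinates such that $\lambda(z')\neq0$ for every rational linear form $\lambda$ with $\lambda(z)\ne0$.
\end{lemma}

\begin{proof}
Let $\tau=(\tau_1,\dots,\tau_e)$ be a transcendence basis of $\Q(z)$. Let $\theta$ be a primitive element of $\Q(z)$ over $\Q(\tau)$, with minimal polynomial $\mu(\tau,T)$. Write $z_i=q_i(\tau,\theta)$, where $q_i(\tau,T)\in\Q(\tau)[T]$.

Let $\Omega$ be the set of $\tau'\in\R^e$ such that no denominator in $\mu$ or the $q_i$ vanishes at $\tau'$, and such that $\mu(\tau',T)$ has a real root $\theta'$ with $(q_i(\tau',\theta'))_i\in X$. This set is semialgebraic over $\Q$ and contains $\tau$. No nonzero rational polynomial vanishes at $\tau$, so $\Omega$ contains a neighbourhood of $\tau$.

For a rational form $\lambda$, let $R_\lambda(\tau)$ be the determinant of multiplication by $\lambda(q_1,\dots,q_N)$ on $\Q(\tau)[T]/(\mu)$. If $\lambda(z)\ne0$, then $R_\lambda$ is a nonzero rational function. As $\lambda$ varies, the functions $R_\lambda$ have a common denominator that does not vanish on $\Omega$, and their numerators have degree at most some $B$.

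Choose $\tau'\in\Omega$ with algebraic coordinates such that each $\tau'_i$ has degree greater than $B$ over $\Q(\tau_1',\dots,\tau'_{i-1})$. This is possible because every interval contains algebraic numbers of arbitrarily large degree. No nonzero rational polynomial of degree at most $B$ vanishes at $\tau'$. Take $\theta'$ as in the definition of $\Omega$, and put $z'_i=q_i(\tau',\theta')$. If $\lambda(z)\ne0$, then $R_\lambda(\tau')\neq0$. Since $\lambda(z')$ is an eigenvalue of the matrix with determinant $R_\lambda(\tau')$, it is nonzero.
\end{proof}

\begin{proposition}\label{prop:alg}
A solvable order system has a solution $f\colon V\to\R^s$ whose matrix has algebraic entries.
\end{proposition}

\begin{proof}
Let $f$ be a solution given by Lemma~\ref{lem:lex}, viewed as a point of $\R^{s\dim V}$. For each link, record which entries survive in the reduced lists of $f\alpha$ and $f\beta$, and record the spaces $D_k$. Let $X$ be the set of all $f'$ such that
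\begin{enumerate}
\item $f'$ satisfies every homogeneous rational linear equation that $f$ satisfies;
\item $\sgn f'_l(p)=\sgn f_l(p)$ for all $l$ and all $p\in P$; and
\item for each link and each $k$, the $k$th recorded entries of $f'\alpha$ and $f'\beta$ are positive multiples of each other on the recorded space $D_{k-1}$.
\end{enumerate}
The set $X$ is semialgebraic over $\Q$, and it contains $f$ by Lemma~\ref{lem:same}. Take $f'\in X$ as in Lemma~\ref{lem:spec}. Then $f'$ and $f$ satisfy exactly the same homogeneous rational linear equations, so $\ker f_l'=\ker f_l$ in $V$ for every $l$. Reduction therefore keeps the same entries and gives the same spaces $D_k$ for $f'$ as for $f$. By Lemma~\ref{lem:same}, $f'$ is a solution.
\end{proof}

We can test whether a matrix with algebraic entries is a solution. Expanding its entries in a basis of their number field gives the rational kernels and the reduced lists. The conditions on $P$ and those of Lemma~\ref{lem:same} are then computations in that field. Enumerating all such matrices semi-decides solvability, and hence inseparability. Together with Lemma~\ref{lem:hard}, this proves Theorem~\ref{thm:many}.

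\subsection{Real Coefficients}

If separators may use real coefficients, rational kernels play no role and the lower bound is exact.

\begin{theorem}\label{thm:real}
Let $\phi,\psi$ be existential formulas of linear real arithmetic with rational coefficients, and let $\Pi$ be a family of blocks. Deciding whether they have a linear $\Pi$-separator with real coefficients is $\forall\R$-complete. Hardness holds for partitions into three blocks.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:types} applies to the theory of ordered $\R$-vector spaces with a constant $1>0$, which has quantifier elimination. The proof of Lemma~\ref{lem:hard} gives hardness, once we add $1\ll\eps_0$ to the basis of $H$.

For the upper bound, guess a disjunct of $\phi(\bar x)\wedge\psi(\bar x')$ consisting of equations and strict inequalities. Homogenize it with a new variable $\omega$ that stands for $1$. Let $V$ be the space of \emph{real} linear forms modulo the equations, and let $P$ consist of $\omega$ and the forms required to be positive. Each block $Y$ gives a link on the real forms in $Y\cup\{\omega\}$, with $\alpha\omega=\beta\omega=\omega$. The formulas are inseparable iff one of these systems has an $\R$-linear solution. Lemmas~\ref{lem:lex} and~\ref{lem:same} hold over $\R$ with the same proofs. So we look for a list $f$ of at most $\dim V$ real functionals.

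Call a matrix $T$ with $q$ columns \emph{echelon} if there are rows $l_1<\dots<l_q$ with $T_{l_k,k}>0$ and $T_{l,k}=0$ for $l<l_k$. For such a matrix, $Ty$ and $y$ have the same lexicographic sign for every $y\in\R^q$. We claim that two lists $g,g'$ of real functionals have the same signs iff
\[
g=T\hat g\quad\text{and}\quad g'=T'\hat g
\]
for some list $\hat g$ and some echelon matrices $T,T'$. The condition is clearly sufficient. For necessity, let $\hat g$ be the reduced list of $g$. A real functional that vanishes on $D_k$ is a linear combination of $\hat g_1,\dots,\hat g_k$, so Lemma~\ref{lem:same} gives $T$ and $T'$.

Once the pivot rows are guessed, the existence of $f$ is thus an existential sentence of polynomial size over the real field. The guesses can be encoded in the sentence, so inseparability is in $\exists\R$.
\end{proof}

\section{Separability of Automatic Relations}\label{sec:aut}

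A relation on words is \emph{automatic} if it is accepted by a finite automaton that reads its arguments synchronously, padding the shorter one. It is \emph{recognizable} if it is a finite union of products of regular languages. A colouring is \emph{regular} if it has finitely many classes and each is a regular language.

We prove Theorem~\ref{thm:aut}. As in~\cite{BFM}, we start from a reversible Turing machine. The new step is to use its run as one side of a cube of arbitrary dimension. If the machine rejects, the boundary of the cube carries a discrete version of the Borsuk graph of Erd\H{o}s and Hajnal, whose chromatic number grows with the dimension (see~\cite{Matousek}).

\subsection{Construction}

Take a deterministic Turing machine running on the empty input, whose initial state is not halting. We make it reversible by recording its history~\cite{Bennett}: on a second tape, each step writes the name of its transition into a blank cell and moves right.

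A \emph{configuration} is a word with two tracks for the two tapes, in which the state and the head positions are marked. Steps preserve the length of the word. If a head would leave the word, there is no successor. A configuration is \emph{initial} if it has the initial state, blank tapes, and both heads at the left end.

The step relation is automatic. Since the second tape names the last transition, every configuration has at most one predecessor, and an initial configuration has none. Let $\mathit{Reach}$ be the set of configurations reachable from initial ones. It is closed under both successors and predecessors.

The vertices of our graph are the words
\[
s_1c_1\,s_2c_2\cdots s_nc_n\qquad(n\ge1),
\]
where each $s_i\in\{+,-\}$ is a new symbol, each $c_i$ is a configuration, and at least one $c_i$ is rejecting. Two vertices $s_1c_1\cdots s_nc_n$ and $s_1'c_1'\cdots s_n'c_n'$ are adjacent if, for every $i$,
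\begin{enumerate}
\item $c_i$ and $c_i'$ are equal, or one is the successor of the other; and
\item $s_i\ne s_i'$, or one of $c_i,c_i'$ is initial.
\end{enumerate}
The first condition aligns the two words. So the edge relation is automatic, and an automaton for it is computable from the machine. There are no loops, because a rejecting configuration is not initial.

\subsection{Correctness}

\begin{lemma}
If the machine accepts, the graph has a regular 2-colouring.
\end{lemma}

\begin{proof}
The run is finite, so $\mathit{Reach}$ is finite up to trailing blanks and is therefore regular. It contains no rejecting configuration. Hence every vertex has a first index $i$ with $c_i\notin\mathit{Reach}$. Colour the vertex by $s_i$. Both colour classes are regular.

For adjacent vertices, the first condition gives $c_j\in\mathit{Reach}$ iff $c_j'\in\mathit{Reach}$ for every $j$. So they have the same index $i$. Neither $c_i$ nor $c'_i$ is initial, and the second condition gives $s_i\ne s_i'$.
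\end{proof}

\begin{lemma}
If the machine rejects, the graph has no proper colouring with finitely many colours, regular or otherwise.
\end{lemma}

\begin{proof}
Let $c^0,\dots,c^T$ be the rejecting run on words of one sufficiently large length, so that $T\ge1$. Suppose there is a proper colouring with $n$ colours. Let $S$ be the boundary of the cube $[-T,T]^n$. To each $z\in S\cap\Z^n$ assign the vertex whose $i$th part is $s_i\,c^{|z_i|}$, where $s_i$ is $+$ if $z_i\ge0$ and $-$ otherwise. This word is a vertex because some $|z_i|$ equals $T$.

If $\|z+z'\|_\infty\le1$, then the vertices of $z$ and $z'$ are adjacent. Indeed, $|z_i|$ and $|z_i'|$ differ by at most one, and $z_i,z_i'$ have opposite signs unless one of them is zero.

For each colour, take the set of points of $S$ that lie within distance $1/2$, in the maximum norm, of a point of $S\cap\Z^n$ with that colour. These $n$ closed sets cover $S$. The Lyusternik--Shnirel'man theorem~\cite{Matousek} states that in any cover of the $(n-1)$-sphere by $n$ closed sets, some set contains two antipodal points. Applied to $S$, it gives $z,z'$ of the same colour with $\|z+z'\|_\infty\le1$. Their vertices are adjacent, a contradiction.
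\end{proof}

No decidable set contains all accepting machines and no rejecting machine. This proves the first claim of Theorem~\ref{thm:aut}. By Lemma~\ref{lem:colour}, the edge relation is separable from the identity by a recognizable relation iff the graph has a regular colouring. The second claim follows.

\section{Applications of Separation}\label{sec:app}

\subsection{Definable Colourings and B\"uchi Arithmetic}

Lemma~\ref{lem:colour} and Theorem~\ref{thm:two} give the following.

\begin{corollary}
Given an existential Presburger formula defining a graph on $\Z^d$, it is coNP-complete to decide whether the graph has a proper colouring with finitely many Presburger-definable classes.
\end{corollary}

For hardness, note that a graph consisting only of loops is colourable iff it has no edge.

The problem changes completely when we add the function $V_2$, which gives the largest power of two dividing its argument. The relations definable in \emph{B\"uchi arithmetic} $\langle\N,+,V_2\rangle$ are effectively those that are automatic in binary notation~\cite{BHMV}. Encode the letters used in Section~\ref{sec:aut} by bit strings of equal length, least significant bit first, and append a final $1$ to each word. This preserves automatic relations and regular colourings.

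\begin{corollary}
In B\"uchi arithmetic, it is undecidable whether a formula $\phi(x,y)$ is separable from $x=y$ by a Boolean combination of monadic predicates.
\end{corollary}

In contrast, monadic \emph{decomposability} is decidable in this theory~\cite{BHLLN}.

\subsection{Ordered Groups with Automorphisms}

The theory of ordered $\Q$-vector spaces with an automorphism has no model companion~\cite{KS}. Its existential sentences can nevertheless be handled by our results.

\begin{corollary}
Satisfiability of quantifier-free formulas in ordered abelian groups with order automorphisms $\sigma_1,\dots,\sigma_m$ is decidable. It is NP-complete for $m=1$ and $\exists\R$-hard for $m\ge2$.
\end{corollary}

\begin{proof}
Introduce variables so that the automorphisms occur only in equations $y'=\sigma_j(y)$, and guess a disjunct. Its linear equations define a space $V$, and its strict inequalities define a set $P$. The pairs $(y,y')$ belonging to $\sigma_j$ define a link. A model gives a solution in its divisible hull. Conversely, a solution gives partial order isomorphisms, which extend to automorphisms of a larger space. The upper bounds now follow from Sections~\ref{sec:two} and~\ref{sec:many}.

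NP-hardness comes from the Boolean structure. For $m\ge2$, the proof of Lemma~\ref{lem:hard} applies to the formula
\[
\gamma\wedge\bigwedge_{k=1}^K\big(\sigma_1(\bar w^{k-1})=\bar w^k\ \wedge\ \sigma_2(e^k)=z_{j_k}^k\ \wedge\ \sigma_2(z_{i_k}^k)=e^k\big).\qedhere
\]
\end{proof}

\section{Conclusion and Future Work}

We have shown that variadic separability is decidable in integer linear arithmetic and undecidable for automatic relations. In the arithmetic case, two blocks cost no more than unsatisfiability, while three blocks already encode the universal theory of the reals.

Three questions remain. The first is the exact complexity for three or more blocks over the integers. An upper bound must take account of rational linear relations between algebraic numbers, so the proof of Theorem~\ref{thm:real} does not carry over. The second is the size of separators. Our procedures find a separator only by enumeration, and a direct construction would be needed for use in a solver. The third is decidability in real closed fields. There, Lemma~\ref{lem:types} leads to ordered fields with automorphisms, and we do not know the answer even for two blocks.

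\end{document}
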